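# Unbounded steady shear thinning flows at a no-slip wall

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that steady shear thinning flows can be singular in three dimensions. For every $1<p\le 11/9$ we construct a weak solution of the generalized Navier–Stokes equations, with smooth force and no-slip condition, which satisfies the local energy equality and whose velocity is unbounded at a point of a flat wall. The stress has $(p,\delta)$-structure and is an arbitrarily small perturbation of the power law at large shear rates. For the power law itself, arbitrarily small scale invariant forces sustain arbitrarily large singular flows.

## 1. Introduction

We study the steady motion of a shear thinning fluid in a domain $\Omega\subset\mathbb R^3$,
$$
-\operatorname{div}\mathbf S(\mathbf{Du})+\operatorname{div}(\mathbf u\otimes\mathbf u)+\nabla\Pi=\mathbf f,\quad \operatorname{div}\mathbf u=0\ \text{ in }\Omega,\qquad \mathbf u=\mathbf 0\ \text{ on }\partial\Omega. \tag{1.1}
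$$
Here $\mathbf{Du}$ is the symmetric gradient and $\mathbf S$ has $(p,\delta)$-structure with $1<p<2$. Our model is
$$
\mathbf S_\chi(\mathbf D)=|\mathbf D|^{p-2}\big(\mathbf D+\chi(\mathbf{JD}-\mathbf{DJ})\big),\qquad \mathbf{Jx}=\mathbf e_3\times\mathbf x . \tag{1.2}
$$
For $\chi=0$ this is the power law. The second term is an odd viscosity [1] and dissipates no energy.

For the Stokes approximation of (1.1), Berselli and Růžička [2] proved second order regularity up to the boundary for every $1<p<2$ and every stress with $(p,\delta)$-structure, $\delta>0$. In particular, the tangential derivatives of $\mathbf F(\mathbf{Du})=(\delta+|\mathbf{Du}|)^{(p-2)/2}\mathbf{Du}$ are square integrable. It is natural to ask whether such regularity holds for the full system.

Weak solutions of (1.1) exist for $p>6/5$ by a theorem of Frehse, Málek and Steinhauer [7]. Their interior differentiability is known for $p\ge9/5$ [15, 18]. For $p<9/5$ the convective term is supercritical. For Newtonian fluids in supercritical dimensions, Frehse and Růžička [8] overcame this difficulty with a maximum principle for the head pressure, which is lost when the viscosity varies. Convex integration gives irregular unsteady power-law flows [3] and steady Newtonian flows of infinite dissipation [4]. We know of no earlier unbounded steady flow of finite dissipation with smooth data and $p>6/5$.

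We construct such flows for $1<p\le11/9$, a range which overlaps that of [7]. Hence the theory of [2] does not extend to (1.1), even for solutions with local energy equality and for stresses as close to the power law as we please. Near the singularity our flow is unforced, axisymmetric and self-similar. For a Newtonian fluid in a half-space, all such flows vanish [11, Theorem 5.1]; see [17] for the forced case.

The flow resembles a tornado. Fluid approaches the singular point along the wall, turns in an inviscid Beltrami flow, and leaves through a thin swirling core. Conical vortices go back to Long [13] and Serrin [16]. The picture of an inviscid conical vortex with a viscous core and a wall layer was developed, formally and for Newtonian fluids, by Fernandez-Feria and coauthors [5, 6]. Our outer flow is of the type studied by Low and Lou [14], and the wall layer is a backward boundary layer in the sense of Goldstein [10].

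We prove existence by a degree argument in which the endpoint of a boundary value problem moves from the axis to the wall. This yields two of the three no-slip conditions. The parameter $\chi$ is used only to obtain the third. We do not know whether one can take $\chi=0$, nor what happens for $11/9<p<9/5$.

**Plan of the paper.** Section 2 contains the main results and the reduction to an ordinary differential system. In Section 3 we construct the self-similar flow, treating in turn the core, the outer region and the wall layer. The other two theorems are deduced in Section 4.

## 2. Preliminaries and main results

### 2.1. Notation

Throughout, $1<p\le11/9$ is fixed and
$$
a=\frac{p-1}{3-p},\quad m=2-a,\quad n=\frac1{p-1},\quad b=\frac am,\quad q=\frac{1-a}m,\quad L=\sqrt{\frac a{1-a}} .
$$
Thus $a\le\frac18$, $n\ge\frac92$, $b\le\frac1{15}$ and $\frac7{15}\le q<\frac12$. Moreover,
$$
(1+a)(p-1)=2a,\qquad (3-p)(1-a)=4-2p,\qquad (3-p)m\ge3,\qquad 2b<p-1 .
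$$
Generic constants are denoted by $C$, and $\sim$ means equivalence up to such constants.

### 2.2. $(p,\delta)$-structure

**Definition 2.1** (cf. [2]). A continuous map $\mathbf S$ on symmetric tensors, $C^1$ away from $\mathbf 0$ and with $\mathbf S(\mathbf 0)=\mathbf 0$, has *$(p,\delta)$-structure* if, for some $\kappa_0,\kappa_1>0$ and all symmetric $\mathbf B$ and $\mathbf D\neq\mathbf 0$,
$$
\partial\mathbf S(\mathbf D)\mathbf B\cdot\mathbf B\ge\kappa_0(\delta+|\mathbf D|)^{p-2}|\mathbf B|^2,\qquad |\partial\mathbf S(\mathbf D)|\le\kappa_1(\delta+|\mathbf D|)^{p-2}.
$$

Since $|\mathbf{JD}-\mathbf{DJ}|\le2|\mathbf D|$, the tensor $\mathbf S_\chi$ has $(p,0)$-structure for $|\chi|\le(p-1)/8$.

Fix a smooth $\mu_*>0$ on $[0,\infty)$, constant near $0$, with $\mu_*(t)=t^{p-2}$ for $t\ge1$ and $(t\mu_*)'>0$. Let $\mathbf S_\chi^*$ be given by (1.2) with $\mu_*(|\mathbf D|)$ in place of $|\mathbf D|^{p-2}$. It is smooth, and for small $\chi$ it has $(p,\delta)$-structure for every $\delta>0$.

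### 2.3. Main results

**Theorem 2.2.** *Let $1<p\le11/9$ and $\varepsilon>0$. There are $\chi\in(-\varepsilon,\varepsilon)$ and a solution $(\mathbf u,\Pi)$ of (1.1) in $\mathbb R^3_+=\{x_3>0\}$, with $\mathbf S=\mathbf S_\chi$ and $\mathbf f=\mathbf 0$, such that $\mathbf u$ and $\Pi$ are smooth in $\overline{\mathbb R^3_+}\setminus\{0\}$ and homogeneous of degrees $-a$ and $-2a$, and $\mathbf{Du}$ vanishes nowhere.*

**Theorem 2.3.** *Let $1<p\le11/9$ and $\varepsilon>0$, and let $\Omega\subset\mathbb R^3_+$ be a smooth bounded domain which coincides with $\mathbb R^3_+$ near $0$. There are $\chi\in(-\varepsilon,\varepsilon)$, a force $\mathbf f\in C^\infty(\overline\Omega)$ vanishing near $0$, and a weak solution*
$$
\mathbf u\in W^{1,p}_{0}(\Omega)\cap L^{2p'}(\Omega),\qquad \Pi\in L^{p'}(\Omega)
$$
*of (1.1) with $\mathbf S=\mathbf S^*_\chi$, which is smooth in $\overline\Omega\setminus\{0\}$ and satisfies the local energy equality up to the boundary. In every neighbourhood of $0$,*
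$$
\mathbf u\notin L^\infty\qquad\text{and}\qquad\partial_1\mathbf F(\mathbf{Du})\notin L^2 .
$$

The value of $\chi$ that we need is so small that the odd stress is small in absolute terms. This gives a result for the unperturbed law.

**Theorem 2.4.** *Let $1<p\le11/9$, $\varepsilon>0$ and $\mathbf S(\mathbf D)=|\mathbf D|^{p-2}\mathbf D$. There are a tensor field $\mathbf G$, homogeneous of degree $-2a$, and a solution of (1.1) in $\mathbb R^3_+$ with $\mathbf f=\operatorname{div}\mathbf G$, with the smoothness and homogeneity of Theorem 2.2, such that*
$$
|\mathbf G(\mathbf x)|\le\varepsilon|\mathbf x|^{-2a},\qquad \|\mathbf u\|_{L^1(B_1\cap\mathbb R^3_+)}\ge1/\varepsilon .
$$

### 2.4. The equations for the profile

Multiplying $\mathbf u$ by a constant changes the coefficient of the stress. We may therefore work with
$$
\mathbf S=2^{p/2}\nu\,\mathbf S_\chi(\mathbf D)=2\mu\big(\mathbf D+\chi(\mathbf{JD}-\mathbf{DJ})\big),\qquad \mu=\nu N^{p-2},\quad N=\sqrt2|\mathbf D|,
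$$
where $\nu>0$ is small. We put $\beta=\nu^{1/p}$ and always assume
$$
|\chi|\le\chi_\nu:=\beta^{0.46}.
$$

In spherical coordinates, with $s=\sin\theta$ and $c=\cos\theta$, let
$$
\mathbf u=r^{-a}\big(f(\theta)\mathbf e_r-k(\theta)\mathbf e_\theta+h(\theta)\mathbf e_\phi\big).
$$
All tensors are evaluated at $r=1$. Set $\mathbf t=(\tau,\sigma)=(S_{r\theta},S_{\phi\theta})$ and $P=-2a(\Pi-S_{\theta\theta}+k^2/2)$. The unforced equations read
$$
\begin{aligned}
(sk)'&=msf,\\
(s\tau)'&=s\big[P-af^2-h^2-(1-a)k^2-kf'-(3-2a)S_{rr}-2aS_{\theta\theta}\big],\\
(s^2\sigma)'&=s^2\big[(1-a)fh-k(h'+hc/s)-(3-2a)S_{r\phi}\big],\\
P'&=-2a\big[h^2c/s+(1-a)fk+(3-2a)\tau+(S_{\theta\theta}-S_{\phi\phi})c/s\big].
\end{aligned}\tag{2.1}
$$
We seek a solution with $k=f=h=0$ at $\theta=\pi/2$. The components of $\mathbf D$ are
$$
\begin{aligned}
\mathbf d&=(2D_{r\theta},2D_{\phi\theta})=\big(f'+(1+a)k,\ h'-hc/s\big),\\
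\mathbf g&=(D_{rr},D_{\theta\theta}-D_{\phi\phi},2D_{r\phi})=\big(-af,\ 2kc/s-mf,\ -(1+a)h\big).
\end{aligned}
$$
We have
$$
|\mathbf S|\sim\nu(|\mathbf d|+|\mathbf g|)^{p-1},\quad \mathbf t=\mu\mathbf d+O(|\chi||\mathbf S|),\quad \sigma=\mu(d_2+\chi sd_1+2\chi cg_2). \tag{2.2}
$$
In particular $|\mathbf S|\le C(|\mathbf t|+\nu|\mathbf g|^{p-1})$, and
$$
\mathbf t\cdot\mathbf d\ge\tfrac12|\mathbf t||\mathbf d|,\qquad |\mathbf d|\sim(|\mathbf t|/\nu)^n\qquad\text{if }|\mathbf d|\ge|\mathbf g|. \tag{2.3}
$$

By Definition 2.1, the map $\mathbf d\mapsto\mathbf t/\nu$ is invertible, and its inverse is locally Lipschitz in $(\mathbf t/\nu,\mathbf g,\theta,\chi)$. Hence (2.1) is a first order system for $(k,f,h,\tau,\sigma,P)$. Its right-hand side is continuous, and it is smooth where $\mathbf D\ne\mathbf 0$.

Near the axis we use *core variables*. We put $\theta=\nu x$ and divide $f,h,k,P,\mathbf S$ by $\nu^{-a},\nu^{-a},\nu^{1-a},\nu^{-2a},\nu^{1-2a}$, respectively. For $\nu=0$ this gives the *core system*
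$$
\begin{gathered}
(xk)'=mxf,\qquad P'=-2ah^2/x,\qquad (x\tau)'=x[P-af^2-h^2-kf'],\\
(x^2\sigma)'=x^2[(1-a)fh-k(h'+h/x)],\qquad (f',h'-h/x)=\Lambda|\mathbf t|^{n-1}\mathbf t,
\end{gathered}\tag{2.4}
$$
with $\Lambda=1$. In Section 3.1 we also allow $\Lambda\in[0,1]$.

Finally, let $E=P-a(f^2+h^2)$ and
$$
\ell=\frac{sf}k,\quad v=\frac{sh}k,\quad y=c-\ell,\quad Q=\frac{s^2P}{k^2},\quad e=\frac{s^2E}{k^2},\quad \mathbf T=\frac{s(\tau,-\sigma)}{k^2},\quad \epsilon=\nu s^{3-2p}k^{p-3}.
$$
A tilde means that $f,h$ are replaced by $\tilde f=f+\tau/k$ and $\tilde h=h+\sigma/k$. Thus $\tilde\ell=\ell+T_1$, $\tilde v=v-T_2$ and $\tilde e=Q-a(\tilde\ell^2+\tilde v^2)$. The terms $kf'$ and $kh'$ cancel in the equations for these quantities. We write
$$
\zeta=(\tilde v-L,\tilde y,\tilde e),
$$
and a dot denotes $d/dt=s\,d/d\theta$. For the core system the same definitions apply with $s=x$, $c=1$, $t=\log x$ and $\epsilon=x^{3-2p}k^{p-3}$.

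### 2.5. Auxiliary results

**Lemma 2.5.** *For all data $(P_0,\gamma)\in\mathbb R^2$, the systems (2.1), in core variables, and (2.4) have a unique local solution with $f(0)=1$, $k(0)=h(0)=0$, $h'(0)=\gamma$, $P(0)=P_0$ and $|\mathbf d|+|\mathbf t|=O(x)$. The functions $f,P,k/x,h/x,\mathbf t/x$ depend continuously on the data and the parameters, including at $\nu=0$, uniformly on every interval $(0,X]$ on which $k>0$. For $\nu>0$ the corresponding flow is smooth across the axis.*

*Proof.* Let $\mathbf d$ be continuous with $|\mathbf d|\le Mx$ on $[0,x_0]$. The definition of $\mathbf d$ and the first equation determine $f,k,h$.

In core variables, the terms of (2.1) that are absent from (2.4) carry a factor $\nu$. The rescaled $\mathbf D$ differs by $O(x)$ from its value on the axis, and $D_{rr}\le-a\nu/2$. So $\mathbf S$ is Lipschitz in $\mathbf D$ with constant $C\nu^{p-2}$, and $\nu(S_{\theta\theta}-S_{\phi\phi})/x=O(\nu^{p-1})$.

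Integration now gives $P$ and $\mathbf t$, and the constitutive law gives a new $\mathbf d$. For large $M$ and small $x_0$ this map is a contraction in the norm $\sup|\mathbf d|/x$, uniformly for bounded data and small $\nu$. The first two assertions follow.

For $\nu>0$ the velocity is $C^1$ and the pressure is continuous near the axis, so the equations hold weakly across it. Since $\mathbf{Du}\neq\mathbf 0$ there, difference quotients and the linear theory of Stokes systems with continuous coefficients [9] give smoothness. ∎

**Lemma 2.6** (Leray–Schauder continuation [12]). *Let $\Phi$ be a continuous map from a relatively open subset of $\mathbb R^2\times[0,1]$ to $\mathbb R^2$, and let $\mathcal Z$ be a compact, relatively open subset of $\Phi^{-1}(0)$. The degree of $\Phi(\cdot,\lambda)$ on a small neighbourhood of the slice $\mathcal Z_\lambda$ is independent of $\lambda$. If it is nonzero, a connected subset of $\mathcal Z$ meets both $\mathcal Z_0$ and $\mathcal Z_1$.*

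## 3. Proof of Theorem 2.2

### 3.1. The flow near the axis

For the core system put
$$
w=\ell-1,\quad \tilde w=w+T_1,\quad z=Q-\tilde v^2,\quad R=\Lambda xk|\mathbf t|^{n-1},\quad Y=2(3-2a)\ell\tilde vT_2 .
$$
Note that $m(b-w)=a\ell-2w$. From (2.4) we get
$$
\begin{gathered}
\dot w=RT_1+m\ell(b-w),\qquad \dot v=-RT_2+(3-m\ell)v,\qquad \dot Q=2m(b-w)Q-2av^2,\\
\dot T_1=\Sigma_1-(R+2m\ell-2)T_1,\qquad \Sigma_1=Q-v^2-a\ell^2,\\
\dot T_2=\Sigma_2-(R+2m\ell-1)T_2,\qquad \Sigma_2=(2-(1-a)\ell)v .
\end{gathered}\tag{3.1}
$$
Consequently
$$
\begin{gathered}
\dot{\tilde w}=Q-v^2-2\ell w-2(m\ell-1)T_1,\qquad \dot{\tilde v}=-w\tilde v+(3-2a)\ell T_2,\\
\dot z=2m(b-w)z-2(1-a)w\tilde v^2-2a(v^2-\tilde v^2)-Y,
\end{gathered}\tag{3.2}
$$
$$
\dot{\tilde e}+4w\tilde e=a\big\{2T_1[2(1-a)\ell\tilde\ell-z]+2\tilde w(v^2-\tilde v^2)-Y\big\}. \tag{3.3}
$$
As $x\to0$ we have $w\to b$, $v\to0$ and, if $\gamma>0$, $T_2/v\to1/(2m)$. Moreover,
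$$
Q,z\to Q_0:=4P_0/m^2,\qquad T_1\to\tfrac12(Q_0-4a/m^2),\qquad \tilde w\to\tfrac12Q_0-b^2 .
$$

We call a core solution *admissible* on $(0,X]$ if $\gamma\ge0$, $k>0$ and
$$
0\le w\le\tfrac15,\qquad 0\le\tfrac49z\le\tilde w\le\tfrac15,\qquad Q\le\tfrac25 .
$$
It is *strictly admissible* if $\gamma>0$ and the displayed inequalities are strict, also in the limit $x\to0$.

Let $\bar T=(6/(5\Lambda))^{p-1}\epsilon$, with $\bar T=\infty$ if $\Lambda=0$. For $\Lambda>0$,
$$
R|\mathbf T|=\tfrac65(|\mathbf T|/\bar T)^n,\qquad \dot{\bar T}=-\big(1+(3-p)mw\big)\bar T . \tag{3.4}
$$

**Lemma 3.1.** *An admissible solution satisfies*
$$
0\le T_2\le\tfrac9{31}v,\qquad T_2\le\tfrac9{22}\tilde v,\qquad v^2\le2\tilde v^2,\qquad |T_1|\le\tfrac15,\qquad |\mathbf T|\le\min(\tfrac13,\bar T),
$$
*and $T_2>0$ if $\gamma>0$. For $X\ge1$ the set of $(P_0,\gamma,\Lambda)$ giving admissible solutions is compact, and $\epsilon\le C/x$ on $[1,X]$ with $C=C(p)$.*

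*Proof.* If $\gamma=0$, then $v=T_2=0$. Otherwise $\varrho=T_2/v$ solves
$$
\dot\varrho=2-(1-a)\ell-R\varrho(1-\varrho)-(m\ell+2)\varrho,
$$
so $0<\varrho\le\frac{1+a}{4-a}\le\frac9{31}$. Since $\tilde v^2\le\frac25$ and $T_1=\tilde w-w$, this gives all the displayed bounds except $|\mathbf T|\le\bar T$.

Next, $|\Sigma_1|\le0.58$ and $\Sigma_2^2\le1.02$, so $|(\Sigma_1,\Sigma_2)|<\frac65$. By (3.1) and (3.4), $|\mathbf T|-\bar T$ has negative derivative at its zeros. It is negative near the axis, hence everywhere.

As long as $k\le2x$ we have $R\le Cx^n$, and so $(w-b)^+\le Cx^n$. Since $\log(k/x)$ has derivative $m(w-b)$ in $t$, it follows that $k\le2x$ on a fixed interval $(0,x_0]$. Thus $k\le Cx$ and $R\le Cx^n$ on $(0,1]$. As $\dot h/h=1-R\varrho$, we get $\gamma\le Ch(1)\le C$. Compactness follows from Lemma 2.5, since $k$ is increasing. Finally, $\dot\epsilon\le-\epsilon$. ∎

We impose the end conditions
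$$
\tilde v=L,\qquad \tilde e=0\qquad\text{at }x=X, \tag{3.5}
$$
understood as limits if $X=\infty$.

**Proposition 3.2.** *An admissible solution satisfying (3.5), with $1\le X\le\infty$, is strictly admissible. If $\Lambda=1$, then $|\zeta|\le C/x$ for $1\le x\le X$, with $C=C(p)$.*

*Proof.* By (3.5), $\gamma>0$. Let $\omega>0$ solve $\dot\omega=4w\omega$. If $X=\infty$, the equation for $\tilde v$ and Lemma 3.1 show that $w$ is integrable at $t=\infty$. So $\omega\tilde e$ vanishes at $X$ in all cases.

We repeatedly use the following fact. A function with a nonnegative limit at $t=-\infty$ is positive if its derivative is positive wherever the function is nonpositive.

*Step 1: $\tilde e\ge0$ wherever $T_1\le0$.* If $T_1\le0$, the right-hand side of (3.3) is negative by Lemma 3.1. If $\tilde e<0$ and $T_1=0$, then $\dot T_1=\tilde e+a\tilde v^2-v^2<0$. So the conditions $T_1\le0$, $\tilde e<0$ would persist with $\omega\tilde e$ decreasing, contradicting (3.5).

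On the axis $\tilde e=T_1(2-2a\ell-aT_1)$. Hence $T_1\ge0$ there, that is, $Q_0\ge4a/m^2$.

*Step 2: $B:=T_1+\frac74\tilde vT_2>0$.* Where $B\le0$, Step 1 gives $\Sigma_1\ge-v^2+2a\ell T_1$. With $\rho=T_2/\tilde v\le\frac9{22}$ we obtain there
$$
\begin{aligned}
\dot B&\ge\tilde v^2\Big\{\tfrac74\big[1-w-2w\rho+3\ell\rho^2+a\ell(1-\rho-2\rho^2)\big]-(1+\rho)^2\Big\}\\
&\ge\tilde v^2(0.4-2.7\rho+5.3\rho^2)>0 .
\end{aligned}
$$

*Step 3: the lower bounds are strict.* The function $B_1=\tilde w-\frac49z$ has the limit $Q_0/18-b^2>0$ on the axis. At a zero of $B_1$, (3.2) gives
$$
\dot B_1=\tfrac19z+2w\big[(1-a)(w+\tfrac49\tilde v^2)-a\big]+T_2\big[\tfrac89(3-2a)\ell\tilde v-(1-\tfrac89a)(v+\tilde v)\big].
$$
The last term is at least $(\frac14+\frac a3)\tilde vT_2$.

If $T_1\ge0$, then $w\le\frac49z$, and the middle term is at least $-\frac89az$. If $T_1<0$, then $w\ge\frac49z$, and $Q\ge a$ by Step 1. Thus $w+\frac49\tilde v^2\ge\frac49a$, and by Step 2 the middle term is at least
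$$
-\tfrac{11}9aw\ge-\tfrac89az-\tfrac{77}{36}a\tilde vT_2 .
$$
Since $a\le\frac18$, we have $\dot B_1>0$ in both cases. Hence $B_1>0$.

At a zero of $w$ we would now have $T_1>0$ and $\dot w>0$, so $w>0$. At a zero of $z$ we have $\dot z<0$, so $z>0$ before $X$. If $X$ is finite, then $z(X)=a(\tilde\ell^2-1)>0$.

*Step 4: the upper bounds are strict for $x>0$.* Where $w\le\frac52bz$, we have $w\le b$ and $T_1\ge0$, and therefore
$$
\dot w-\tfrac52b\dot z>m(b-w)(\ell-5bz)\ge0 .
$$
Hence $w>\frac52bz$. If $Q=\frac25$, this gives $\dot Q<2az-2mwQ<0$.

If $\tilde w=\frac15$, then $T_1\ge0$. Both $\ell$ and $m\ell-1=1-a+mw$ are at least $\frac52z$, so $\dot{\tilde w}<z-5z\tilde w=0$. If $w=\frac15$, then $T_1\le0$ and $\dot w<0$. Each case contradicts admissibility at earlier times.

*Step 5: $Q_0<\frac25$.* Let $t_1$ be the time at which $\bar T=\frac12$, or the final time if there is none.

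For $t\le t_1$, (3.4) and $|\mathbf T|\le\frac13$ give
$$
R\le2.4\,(2/3)^{7/2}e^{9(t-t_1)/2}\le0.6\,e^{9(t-t_1)/2}.
$$
Since $m\ell\ge2$ where $w\ge b$, (3.1) yields
$$
\int_{-\infty}^{t_1}(w-b)^+dt\le\frac{0.12}{6.5\cdot4.5}<0.0042 .
$$
So $(k/x)^2$ increases by a factor of at most $e^{0.0168}$ up to $t_1$. Also $\dot h/h\ge1-0.6\cdot\frac9{31}>0.82$, whence $P\ge P_0-ah^2/0.82$. Together,
$$
Q\ge0.983\,Q_0-0.31\,\tilde v^2\qquad\text{at }t_1. \tag{3.6}
$$

For $t\ge t_1$ normalize $\omega(t_1)=1$ and put $\varsigma=\int_{t_1}^t\ell$. By (3.3) and Step 2,
$$
\frac{d}{dt}(\omega\tilde e)\ge-a\Big(1+\frac{7(1-a)\ell}{2(3-2a)}\Big)\omega Y\ge-0.3\,\omega Y .
$$
We bound $\omega Y$ in two ways. First, $\frac d{dt}(\omega z)\le\frac14\ell\omega z-\omega Y$ and $z\ge0$ give
$$
\int_{t_1}e^{-\varsigma/4}\omega Y\,dt\le z(t_1).
$$
Second, $\omega\tilde v^2\le\omega Q\le\frac25e^{\varsigma/4}$ by (3.1), and $\omega^{1/2}\bar T\le\frac12e^{-\varsigma}$ by (3.4). Hence $\omega Y\le1.9\,\ell e^{-7\varsigma/8}$. Combining the two bounds,
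$$
\int_{t_1}\omega Y\,dt\le\tfrac43z(t_1)+1.9\int_0^\infty\big(1-\tfrac43e^{-\varsigma/4}\big)^+e^{-7\varsigma/8}d\varsigma
=\tfrac43z(t_1)+1.9\cdot\tfrac{16}{63}\big(\tfrac34\big)^{7/2}.
$$
Thus $\tilde e\le0.4z+0.053$ at $t_1$. This is trivially true if $t_1$ is the final time.

Since $\tilde e\ge Q-0.18-\tilde v^2/8$, we get $0.6Q+0.275\tilde v^2\le0.233$ at $t_1$. With (3.6) this gives $Q_0\le0.233/(0.6\cdot0.983)<\frac25$.

*Step 6: decay.* Let $\Lambda=1$. The function $\omega\bar T$ decays at rate at least $\frac45$. Integrating (3.3) backwards from $X$ gives $|\tilde e|\le C\bar T\le C/x$. Likewise $\dot{\tilde v}\le C/x$ gives $\tilde v\ge L-C/x$. Therefore
$$
z=\tilde e+a\tilde\ell^2-(1-a)\tilde v^2\le\tfrac12\tilde w+C/x .
$$
Now (3.2) gives $\dot{\tilde w}\le-\frac32\tilde w+C/x$, so $\tilde w\le C/x$. Finally, $z\ge0$ implies $\tilde v\le L+C/x$. ∎

**Lemma 3.3.** *For $\Lambda=1$ and $1\le X<\infty$, the map $(P_0,\gamma)\mapsto(\tilde v-L,\tilde e)(X)$ has degree $\pm1$ near its set of admissible zeros.*

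*Proof.* By Lemmas 2.6 and 3.1 and Proposition 3.2, we may take $\Lambda=0$. Then
$$
w=b,\quad v=\frac{2\gamma x}m,\quad \tilde v=\frac{3-2a}{2m}v,\quad Q=Q_0-av^2,\quad \tilde w=\frac Q2-b^2-\frac{1-a}4v^2 .
$$
The equation $\tilde v(X)=L$ is linear in $\gamma$ and determines it.

Since $\frac{1-a}4v^2\le\frac49\tilde v^2$, we have $\tilde w-\frac49z\ge Q/18-b^2$, which is positive when $Q\ge L^2$. So the solution is admissible exactly when $Q(X)\ge L^2$ and $Q_0\le\frac25$.

On this interval of values of $Q_0$ we have $\partial\tilde e(X)/\partial Q_0=1-a\tilde\ell>0$. At its left end $\tilde e(X)=a(1-\tilde\ell^2)<0$. At its right end $\tilde e(X)\ge0.4-3aL^2-0.18>0$. Hence there is exactly one admissible zero, and it is nondegenerate. ∎

### 3.2. The flow between the axis and the wall

From now on $\Lambda=1$. If the stress is dropped, (2.1) becomes
$$
\dot v=vy,\qquad \dot y=(1-a)(v^2-L^2)-e-2(1-a)cy+my^2,\qquad \dot e=4ey . \tag{3.7}
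$$
Along its solutions $kv^ms^{a-1}$ and $E(sk)^{2b}$ are constant.

**Lemma 3.4.** *Consider a solution of (2.1) on a subinterval of $(0,\pi/2]$, or of (2.4), with $k>0$, $|\zeta|\le M$ and $\tilde v\ge1/M$. Suppose that at the left endpoint $|\mathbf T|\le M\epsilon$ and $\epsilon$ is sufficiently small, depending on $M$. Then, with constants depending on $M$:*

1. *$s|\mathbf S|/k^2\le C\epsilon$;*
2. *$W=k\tilde v^ms^{a-1}$ varies by at most a factor $2$, and $s\epsilon$ by at most a factor $C$;*
3. *$(\tilde v,\tilde y,\tilde e)$ solves (3.7) up to errors $O(\epsilon)$.*

*Proof.* Suppose $|\mathbf T|\le K\epsilon\le1$ up to some time. Then $s^2|\mathbf g|/k\le C$, so $s|\mathbf S|/k^2\le CK\epsilon$. By (2.1), assertion 3 holds with errors $O(K\epsilon)$, and $\dot W/W=O(K\epsilon)$.

Since $s\epsilon$ is a constant multiple of $(W\tilde v^{-m})^{p-3}$, assertion 2 follows by continuity when the initial value of $\epsilon$ is small. In particular $K\epsilon$ stays below $1$.

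Furthermore $\dot\epsilon=O(\epsilon)$ and $(\dot T_1,-\dot T_2)=-s^2\mathbf d/k+O(1)$. If $|\mathbf T|=K\epsilon$ with $K$ large, (2.3) gives $\frac d{dt}|\mathbf T|\le C-K^n/C$. So the bound $|\mathbf T|<K\epsilon$ persists. ∎

**Lemma 3.5.** *There are $\eta>0$ and $C_1\ge1$, depending only on $p$, with the following properties.*

*(i) Assume the hypotheses of Lemma 3.4 with $M=2/L$ on $[t',t'']$, and that $|\zeta|\le\eta$ and $\theta\le\eta$ there. Then $|\tilde e|\le C_1(|\tilde e(t'')|+\epsilon)$ and, for each $\lambda\in[0,1]$,*
$$
\sup|\zeta|\le C_1\big(|\zeta(t')|+\epsilon(t')+|\tilde e(t'')|+|\tilde v-L+\lambda\tilde y|(t'')\big).
$$
*If instead $\nu=0$, $t''=\infty$ and $\tilde e\to0$, then $\zeta\to0$.*

*(ii) Let $X_0$ be large and $3X_0\le X\le\infty$. A core solution which is admissible on $(0,3X_0]$, has $k>0$ and $|\zeta|\le\eta$ on $[X_0,X]$, and satisfies (3.5), is admissible on $(0,X]$.*

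*Proof.* (i) The derivative of $\tilde e/\tilde v^4$ is $O(\epsilon)$, which gives the first bound. The pair $\zeta_*=(\tilde v-L,\tilde y)$ satisfies
$$
\dot\zeta_*=\begin{pmatrix}0&L\\2(1-a)L&-2(1-a)\end{pmatrix}\zeta_*+O(\eta|\zeta_*|+|\tilde e|+\epsilon).
$$
The eigenvalues have opposite signs, and the unstable eigenvector has positive entries. So $\tilde v-L+\lambda\tilde y$ and the stable component together control the unstable component. Apply variation of constants forwards to the stable component and backwards to the unstable one, and absorb the term with $\eta$. Both remaining claims follow.

(ii) Lemma 3.4 gives $|\mathbf T|\le C/X_0$ on $[X_0,X]$. There $(\Sigma_1,\Sigma_2)$ is close to $(-a,(1+a)L)$. By (3.1), $T_2\pm T_1$ has derivative at least $1/C$ wherever it is nonpositive. Thus $|T_1|<T_2$ for $x\ge3X_0$.

Up to small multiples of $|z|+|\tilde w|+T_2$, (3.2) reads
$$
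\dot z=2a(z-\tilde w)+2aT_1-6LT_2,\qquad \dot{\tilde w}=z-2\tilde w+2aT_1-2LT_2 .
$$
Since $L>2a$, we have $\dot{\tilde w}>\frac49\dot z$ on the ray $\tilde w=\frac49z\ge0$, and $\dot{\tilde w}>\frac34\dot z$ on the ray $\tilde w=\frac34z\le0$. So the inequality $\tilde w\ge\min(\frac49z,\frac34z)$ persists, and it implies $\dot z<0$ wherever $z\le0$.

If $z$ became negative, it would therefore stay negative and decrease. For $X=\infty$ this contradicts $\zeta\to0$. For finite $X$ it contradicts $z(X)=a\tilde w(2+\tilde w)\ge\frac32az(X)$. Hence $\tilde w\ge\frac49z\ge0$. Then $\dot w>0$ at zeros of $w$, so $w\ge0$. The upper bounds hold because $\eta$ is small. ∎

We now fix $\eta$, put $\eta'=\eta/(4C_1)$, and fix $X_0$ so large that Lemma 3.5 applies and the bounds $C/X_0$ of Lemma 3.1 and Proposition 3.2 are less than $\eta'$.

**Lemma 3.6.** *There is $\theta_0\in(0,\eta)$ with the following property. Let $(v,y)$ solve (3.7) with $e=0$ on $(0,\theta_*)$, where $\theta_0\le\theta_*\le\pi/2$, and let $|\zeta|\le\eta$ on $(0,\theta_0)$. Then $v-L$ and $y$ are both positive throughout, both negative throughout, or both zero. If they are positive and $\theta_*=\pi/2$, then $v-L+y\le\eta'$ at $\theta_0$.*

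*Proof.* The two open quadrants where $(v-L)y>0$ are forward invariant. If a nonconstant solution lay outside them at some time, it would do so at all earlier times. Then $|v-L|$ would increase to a positive limit as $t\to-\infty$, which (3.7) excludes.

Suppose that in the positive quadrant $v-L+y\ge\eta'$ at some time. After a bounded time both $v-L$ and $y$ stay above $\eta'/C$. Then $v$ grows exponentially until $\dot y\ge1+y^2$. So the solution blows up within a time depending only on $\eta'$. The time from $\theta_0$ to $\pi/2$ is $|\log\tan(\theta_0/2)|$, so it suffices to take $\theta_0$ small. ∎

We call these solutions *outer flows* if $v\ge L$ and $y\ge0$. For them $k=Ws^{1-a}v^{-m}$ and $h=Ws^{-a}v^{1-m}$. For $\theta\ge\theta_0$ and $W$ in a compact subset of $(0,\infty)$ it follows that
$$
k\le C,\qquad h\le Ck^q,\qquad f\le Ck,\qquad P=a(f^2+h^2),\qquad |P'|\le CP,\qquad P\sim1. \tag{3.8}
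$$

### 3.3. The flow near the wall

In the variable $\xi=(\theta-\pi/2)/\beta$, with $k$ and $\mathbf t$ divided by $\beta$, the formal limit of (2.1) is
$$
k'=mf,\quad \tau'=P-af^2-h^2-kf',\quad \sigma'=(1-a)fh-kh',\quad (f',h')=|\mathbf t|^{n-1}\mathbf t, \tag{3.9}
$$
where $P>0$ is constant.

**Lemma 3.7.** *Consider a solution of (3.9) on $(-\infty,0]$ with $k\ge0$, $f\le0$ and $E(0)\ge0$. Suppose that $k\to\infty$ and $|E|+|\mathbf t|+k|h|\to0$ as $\xi\to-\infty$. Then $h=\sigma=0$. Moreover, either $E=\tau=0$, or $\tau>0$, $0<\tau'<E$, and $Ek^{2b}$ is decreasing.*

*Proof.* Let $I_1=\sigma-qkh$ and $I_2=\sigma+kh$. Then
$$
I_1'=-(1+q)kh',\qquad I_2'=(3-2a)fh .
$$
If $|I_1|\ge|I_2|$, then $(1+q)\sigma=I_1+qI_2$ has the sign of $I_1$, and so does $h'$. If $|I_2|\ge|I_1|$, then $(1+q)kh=I_2-I_1$ vanishes or has the sign of $I_2$. Therefore
$$
\max(|I_1|,|I_2|)\ \text{ is nonincreasing.} \tag{3.10}
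$$
It tends to zero at $-\infty$, so $h=\sigma=0$.

Now $\tau'=E-k|\tau|^{n-1}\tau$ and $E'=2a|f||\tau|^{n-1}\tau$. If $\tau E\le0$ and $(\tau,E)\ne0$ at some point, this persists backwards and $|\tau|$ grows backwards, contrary to $\tau\to0$. As $E(0)\ge0$, either $\tau=E=0$ or $\tau,E>0$.

In the second case put $V=-f$. Then $\tau'<E$ and
$$
\tau''=(2+a)V\tau^n-nk\tau^{n-1}\tau' \tag{3.11}
$$
for $\xi<0$. If $\tau'\le0$ somewhere, then $\tau'<0$ at all earlier points, which is again impossible. Finally, $(Ek^{2b})'=-2aVk^{2b-1}\tau'$. ∎

The next lemma describes the swirl generated by the odd viscosity.

**Lemma 3.8.** *In the situation of Lemma 3.7, let $k(0)=f(0)=0$. Suppose that*
$$
h_1'=\tau^{n-1}(\sigma_1+\tau),\qquad \sigma_1'=(1-a)fh_1-kh_1', \tag{3.12}
$$
*and $|\sigma_1|+k|h_1|\to0$ as $\xi\to-\infty$. Then $h_1(0)>0$.*

*Proof.* Since $E(0)=P$, the second case of Lemma 3.7 holds. For $\xi<0$ put
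$$
\alpha=\tau'/E\in(0,1),\qquad Z=\tau''/(V\tau^n),\qquad \partial=(k/V)\,d/d\xi=-m\,d/d\log k .
$$
By (3.11), $Z=2+a-B$ with $B=nk\tau'/(V\tau)$. Using $k\tau^n=(1-\alpha)E$, we compute
$$
\partial\alpha=(Z-2a\alpha)(1-\alpha),\qquad \partial Z=B\Big[m-Z\frac{1-\alpha}\alpha-\frac{k\tau^n}{V^2}+\frac Bn\Big].
$$
Since $\tau$ increases, $\frac12V^2=\int_\xi^0V\tau^n\ge k\tau^n/m$.

We claim that $Z>(1-a)\alpha$. Where this fails, we have $B\ge1$, $\partial\alpha\le\alpha$ and $\partial Z\ge\frac a2+(1-a)\alpha$. So $\partial(Z-(1-a)\alpha)\ge\frac a2$ there. The failure would persist backwards and force $Z\to-\infty$. Then $\tau''<0$ near $-\infty$, contradicting $0<\tau'<E\to0$. This proves the claim, and it follows that $\alpha'>0$.

In terms of $\varrho=1+\sigma_1/\tau$ and $H=\tau'-(1-a)Vh_1$, system (3.12) gives
$$
h_1'=\varrho\tau^n,\qquad \tau\varrho'=H-E\varrho,\qquad H'=V\tau^n\big(Z-(1-a)\varrho\big)+(1-a)\tau^nh_1 .
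$$
By the claim, the conditions $h_1\ge0$, $H\ge0$, $0\le\varrho\le\alpha$ are forward invariant. They hold for the solution which starts at $\xi_0$ with $h_1=\varrho=0$.

The proof of (3.10) applies to the difference of two solutions of (3.12). So these solutions converge to ours as $\xi_0\to-\infty$. Hence $h_1$ is nonnegative and nondecreasing. It is not identically zero, since that would give $\varrho=0$ and $\tau'=0$. ∎

### 3.4. A priori estimates and continuation

We consider the solutions of Lemma 2.5 on $(0,\Theta]$ with one of the following conditions at $\Theta$. Here $\lambda\in[0,1]$, $X_1\ge3X_0$ and $\nu X_1<\theta_0$.

- **(E1)** The endpoint is $x=X_1$, and $(1-\lambda)(\tilde v-L,\tilde e)+\lambda(v+y-L,e)=0$. Here $\nu=0$ is allowed.
- **(E2)** $\lambda s(h-f)=(L-c)k$ and $E=0$. Either $\lambda=1$ and $\nu X_1\le\Theta\le\pi/2$, or $\Theta=\pi/2$.
- **(E3)** $\Theta=\pi/2$, $k=0$ and $f=-\lambda\sqrt{P/a-h^2}$.

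Let $\mathcal C$ be the class of these solutions with the following properties.

- **(c1)** The core solution with the same data is admissible on $(0,3X_0]$ and has $|\zeta(X_0)|\le\eta'$.
- **(c2)** From $x=X_0$ up to $\min(\Theta,\theta_0)$ we have $k>0$ and $|\zeta|\le\eta$.
- **(c3)** On $(\theta_0,\Theta)$ we have $0\le k\le C_0$, $|f|,|h|\le C_0$ and $C_0^{-1}\le P\le C_0$. Where $k<k_0$, also $f\le0$ and $h^2\le P/2$.

By (c1), (c2) and Lemma 3.4, $W$ lies in a fixed compact subset of $(0,\infty)$. By (3.8) we can choose $C_0$, and then $k_0\le(4C_0)^{-1/2}$, so that the corresponding outer flows satisfy the inequalities of (c3), other than $k\geq 0$, with a uniform margin. We arrange that the last two hold with such a margin wherever $k\le2k_0$.

**Proposition 3.9.** *If $X_1$ is large and $\nu$ is small, every solution in $\mathcal C$ satisfies (c1)–(c3) strictly, up to the endpoints, except that $k$ and $f$ may vanish at $\Theta=\pi/2$. If both vanish, then $f'(\pi/2)>0$. Moreover $\mathbf D\ne\mathbf 0$ and $|\mathbf S|\le C\nu^{1-2a}$ when $\nu>0$.*

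*Proof.* It suffices to consider a sequence with $\nu\to0$ and $X_1\to\infty$, and to prove the assertions along a subsequence. In Steps 1–3 we assume $\theta_0\le\Theta\to\bar\Theta$.

*Step 1: the outer limit.* By Lemma 3.4, the solutions converge locally uniformly on a maximal interval $(0,\theta_*)$ to a solution of (3.7).

Suppose that the limit $k$ is bounded below near $\theta_*$. Then (c3) and Lemma 3.4 show that $\theta_*=\bar\Theta$ and that convergence holds up to the endpoint. Condition (E2) passes to the limit. It gives $e=0$, and either $v+y=L$ at $\bar\Theta$, or $v+y>L$ at $\bar\Theta=\pi/2$. By Lemma 3.6 the limit is an outer flow, so (c3) is strict, and
$$
e=0,\qquad 0\le v-L+y\le\eta'\qquad\text{at }\theta_0. \tag{3.13}
$$

Otherwise $v$ is unbounded. Since $E$ is bounded and $E(sk)^{2b}$ is constant, again $e=0$. The limit is an outer flow with $k\to0$ at $\theta_*$. Steps 2 and 3 treat this case.

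*Step 2: estimates near the wall.* Fix $\theta_1\in(\theta_0,\theta_*)$ at which the limit has $k<k_0$. On $[\theta_1,\Theta]$, (c3) shows that $k$ is nonincreasing and $|k'|\le C$. By (2.1) and (2.3),
$$
|\mathbf t|'\le C(1+|\mathbf t|)-k(|\mathbf t|/\nu)^n/C .
$$
Comparison with a large multiple of the nondecreasing function $\nu k^{1-p}$ gives
$$
|\mathbf S|\le Ck(\beta/k)^p,\qquad kN\le C\qquad\text{where }k\ge\beta. \tag{3.14}
$$

We next show that
$$
\Theta-\theta\le Ck(\theta)\qquad\text{where }k\ge\beta. \tag{3.15}
$$
We may assume that $\kappa=k(\theta)$ is small. At a small distance $\Delta$ beyond $\theta$ we have $|\mathbf S|\le C(\kappa+\Delta)$, and by (c3)
$$
\big(s(kf+\tau)\big)'=s\big[P-h^2+2(1-a)f^2-(1-a)k^2+O(|\mathbf S|)\big]\ge1/C .
$$
As $f\le0$, this gives $\tau\ge\Delta/C-C\kappa$. Once $\Delta$ exceeds a large multiple of $\kappa$, we have $\tau\sim|\mathbf S|\sim\Delta$, and (2.2) yields $f'\ge(\Delta/\nu)^n/C$. Since $f$ is bounded and $\nu^n=\beta^{n+1}\le\kappa^{n+1}$, (3.15) follows.

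In particular $\theta_*=\bar\Theta$, $k(\Theta)\to0$, and $|\mathbf S|\le C\beta$ on $[\theta_1,\Theta]$. If $E(\Theta)=0$, then (c3) gives $h-f\ge1/C$ at $\Theta$. This excludes (E2) with $\lambda=1$. So $\Theta=\pi/2$, and (3.13) holds again.

From (2.1) we obtain, where $k\ge\beta$,
$$
\big(s\tilde h(sk)^{-q}\big)'=O\big(|\sigma|k^{-2-q}+|\mathbf S|k^{-1-q}\big),\qquad \big(\tilde E(sk)^{2b}\big)'=O\big(|\mathbf S|k^{2b-2}\big). \tag{3.16}
$$
By (3.15) and the monotonicity of $k$, we have $\int_{\theta_1}^\theta k^{-1-j}\le C_jk(\theta)^{-j}$ for $j>0$. With (3.14) this gives, at each $\theta$ with $k\ge\beta$,
$$
|h|\le Ck^q+C(\beta/k)^p,\qquad \operatorname*{osc}_{[\theta_1,\theta]}\tilde E(sk)^{2b}\le Ck^{2b}(\beta/k)^p . \tag{3.17}
$$

*Step 3: the wall limit.* If $k(\pi/2)/\beta\to\infty$, then $E(\pi/2)=0$, and (3.17) gives $E\to0$ uniformly on $[\theta_1,\pi/2]$. So $k,P,h,f$ converge uniformly to the outer flow, and (c3) is strict.

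Otherwise we may assume that $k(\pi/2)/\beta$ is bounded. Applying (3.17) at the last point with $k\ge\beta$ gives $|E|\le C(\beta/k)^{2b}$. The functions rescaled as in Section 3.3 converge in $C^1_{\rm loc}(-\infty,0]$ to a solution of (3.9). By (3.14), (3.15), (3.17) and the end conditions, Lemma 3.7 applies to it.

In this limit $h=0$, and $f$ either equals $-\sqrt{P/a}$ or increases from that value with $f'>0$. Together with the bounds for $h$ and $E$ where $k/\beta$ is large, this proves the assertions about (c3) and $f'(\pi/2)$.

*Step 4: (c1) and (c2).* Let $t''$ correspond to $\min(\Theta,\theta_0)$. If $\Theta<\theta_0$, the end conditions give $\tilde e\to0$ and $\tilde v-L+\lambda\tilde y\to0$ at $t''$. Otherwise we have (3.13). In both cases Lemma 3.5(i) yields
$$
\limsup\,\sup|\zeta|\le3C_1\eta'<\eta,
$$
so (c2) is strict.

In core variables, the solutions converge to a global core solution. It is admissible on $(0,3X_0]$, with $|\zeta|\le\eta$ and $|\tilde e|\le C/x$ for $x\ge X_0$. By Lemma 3.5 it satisfies (3.5) with $X=\infty$ and is admissible everywhere. By Proposition 3.2 it is strictly admissible, with $|\zeta(X_0)|<\eta'$. Hence (c1) is eventually strict.

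If $\mathbf D=\mathbf 0$ at some angle, then $f=h=kc=0$, so this angle is $\Theta=\pi/2$. There $E=P>0$, so (E3) holds, and $f'>0$ contradicts $\mathbf D=\mathbf 0$.

Finally, $|\mathbf S|$ is bounded by $C\nu^{1-2a}$ for $x\le X_0$, by $C\nu s^{-2a}$ where Lemma 3.4 applies, and by $C\beta\le C\nu^{1-2a}$ near the wall. ∎

**Proposition 3.10.** *If $\nu$ is small, every solution in $\mathcal C$ with $k(\pi/2)=f(\pi/2)=0$ and $\chi=\pm\chi_\nu$ satisfies $\chi h(\pi/2)<0$.*

*Proof.* We again take a sequence with $\nu\to0$. Its wall limit falls under the second case of Lemma 3.7, so $Ek^{2b}$ is bounded below near $\xi=-\infty$. Apply (3.17) at $k=K\beta$, with $K$ large and fixed. We obtain
$$
E\ge(\beta/k)^{2b}/C\qquad\text{for }\theta\ge\theta_1,\ k\ge K\beta,
$$
with $C$ independent of $K$.

Let $I$ be the interval near the wall where $K\beta\le k\le\beta^{1/2}$. By (2.1), (2.2), (3.14) and (3.17), on $I$,
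$$
\tau'+\frac k\mu\tau=E+O(h^2+k^2+\chi_\nu)\ge\frac{(\beta/k)^{2b}}C,\qquad \sigma'+\frac k\mu\sigma=O(|h|+\chi_\nu).
$$
Put
$$
M=1+\max_I\frac{|h|}{k^q+\chi_\nu},\qquad H=C_2M(k^q+\chi_\nu)(k/\beta)^{2b},\qquad B_\pm=H\tau\pm\sigma .
$$
We have $|H'\tau|\le CH(\beta/k)^p$. For large $C_2$ and $K$ it follows that
$$
B_\pm'+\frac k\mu B_\pm\ge Mk^q .
$$
At $k=\beta^{1/2}$ we have $|B_\pm|\le CMk^{1+p}$. Since $|k'|\le C$ and $p>q$, both functions are nonnegative from $k=\frac12\beta^{1/2}$ onwards. On that part of $I$, therefore,
$$
|\sigma|/k\le CM(k^q+\chi_\nu)(\beta/k)^{p-2b}. \tag{3.18}
$$

On the preceding part of $I$, (3.14) and (3.17) give $|h|+|\tilde h|\le Ck^q$. Inserting (3.18) into (3.16), we get on all of $I$
$$
|h|\le Ck^q+CM(k^q+\chi_\nu)(\beta/k)^{p-2b}. \tag{3.19}
$$
For large $K$ this implies $M\le C$.

Since $q>0.46$, we have $\beta^q=o(\chi_\nu)$. So the pair $-\chi^{-1}(h,\sigma/\beta)$ is bounded at $k=K\beta$. By the third equation of (2.1) and the last formula of (2.2), it solves a linear system in $\xi$ whose coefficients and source converge locally uniformly to those of (3.12).

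Its limit $(h_1,\sigma_1)$ thus solves (3.12). By (3.18) and (3.19),
$$
|\sigma_1|+k|h_1|\le Ck^{1+2b-p}\to0\qquad\text{as }\xi\to-\infty .
$$
Lemma 3.8 gives $h_1(0)>0$. ∎

*Proof of Theorem 2.2.* Fix $X_1$ large, and then $\nu_*>0$ small. Each end condition defines a map of the data $(P_0,\gamma)$ into $\mathbb R^2$. We apply Lemma 2.6 to its zeros in $\mathcal C$.

These zeros form a compact set along each path of parameters used below. Indeed, the data are bounded by Lemma 3.1. The solutions are bounded by Lemma 3.4, by (c3), and by the inequality $|\mathbf t|'\le C(1+|\mathbf t|)$ on $(\theta_0,\Theta)$. The conditions (c1)–(c3) pass to limits.

The set is also open among all zeros, by Proposition 3.9 and continuous dependence. If $k(\pi/2)=0$, the end conditions force $k(\pi/2)\ge0$ and $f(\pi/2)\le0$ for nearby zeros. Since $f<0$ or $f'>0$ at $\pi/2$, these zeros satisfy (c3).

We start from $\nu=0$ and (E1) with $\lambda=0$. By Proposition 3.2 and Lemma 3.5(ii), the zeros in $\mathcal C$ are exactly the admissible solutions of (3.5) with $X=X_1$. Their degree is $\pm1$ by Lemma 3.3. Keeping $\chi=0$, we then:

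1. increase $\nu$ from $0$ to $\nu_*$;
2. increase $\lambda$ from $0$ to $1$ in (E1);
3. increase $\Theta$ from $\nu X_1$ to $\pi/2$ in (E2), with $\lambda=1$;
4. decrease $\lambda$ from $1$ to $0$ in (E2);
5. decrease $\lambda$ from $1$ to $0$ in (E3).

At each junction the components of the two maps differ by nonvanishing factors of fixed sign. So $(k,f)(\pi/2)$ has degree $\pm1$.

Finally we vary $\chi$. Lemma 2.6 gives a connected set of solutions with $k(\pi/2)=f(\pi/2)=0$ which joins $\chi=-\chi_\nu$ to $\chi=\chi_\nu$. By Proposition 3.10, $h(\pi/2)$ changes sign on this set, so it vanishes for one of these solutions.

That solution satisfies the no-slip condition. It is smooth, because $\mathbf D\ne\mathbf 0$ and by Lemma 2.5. Multiplying $\mathbf u$ by $A=(2^{p/2}\nu)^{-1/(3-p)}$ and $\Pi$ by $A^2$ gives a solution for $\mathbf S_\chi$. Since $\chi_\nu\to0$ as $\nu\to0$, the theorem follows. ∎

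## 4. Proof of Theorems 2.3 and 2.4

*Proof of Theorem 2.3.* Let $(\mathbf u_0,\Pi_0)$ be given by Theorem 2.2, with $\chi$ small. Homogeneity and incompressibility give $\operatorname{curl}(\mathbf u_0\times\mathbf x)=m\mathbf u_0$. Let $\psi$ be a smooth cut-off function, equal to $1$ near $0$ and supported in a ball in which $\Omega$ coincides with $\mathbb R^3_+$. Put
$$
\mathbf u=\frac1m\operatorname{curl}(\psi\,\mathbf u_0\times\mathbf x)=\psi\mathbf u_0+\frac1m\nabla\psi\times(\mathbf u_0\times\mathbf x),\qquad \Pi=\psi\Pi_0 .
$$
Then $\mathbf u$ is solenoidal and vanishes on $\partial\Omega\setminus\{0\}$. Define $\mathbf f$ by (1.1) with $\mathbf S=\mathbf S^*_\chi$. Near $0$ we have $\mathbf u=\mathbf u_0$ and $|\mathbf{Du}|\ge1$, so $\mathbf f=\mathbf 0$ there. Hence $\mathbf f\in C^\infty(\overline\Omega)$.

Near $0$ the functions $|\nabla\mathbf u|^p$, $|\mathbf u|^{2p'}$ and $|\Pi|^{p'}$ are bounded by $C|\mathbf x|^{-1-3a}$, which is integrable. So $\varphi\mathbf u$ is an admissible test function for each $\varphi\in C^\infty(\overline\Omega)$. This gives the local energy equality
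$$
\int_\Omega\varphi\,\mathbf S\cdot\mathbf{Du}\,d\mathbf x=\int_\Omega\Big[\big(\tfrac12|\mathbf u|^2+\Pi\big)\mathbf u-\mathbf{Su}\Big]\cdot\nabla\varphi+\varphi\,\mathbf f\cdot\mathbf u\,d\mathbf x .
$$

The velocity is unbounded, since $\mathbf u_0$ is nonzero and homogeneous of negative degree. Near $0$,
$$
|\partial_1\mathbf F(\mathbf{Du})|^2\sim|\mathbf{Du}_0|^{p-2}|\partial_1\mathbf{Du}_0|^2 .
$$
The right-hand side is homogeneous of degree $-3-3a$. It is not identically zero, because $\mathbf{Du}_0$ is nonzero and tends to zero as $x_1\to\infty$. So it is not integrable near $0$. ∎

*Proof of Theorem 2.4.* Take the solution $\mathbf u$ constructed in Section 3 and put
$$
\mathbf G=\chi|\mathbf{Du}|^{p-2}(\mathbf J\,\mathbf{Du}-\mathbf{Du}\,\mathbf J).
$$
Then $\mathbf u$ solves (1.1) for the power law with $\mathbf f=\operatorname{div}\mathbf G$.

We have $A^2\sim\nu^{-1-a}$, so Proposition 3.9 gives
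$$
|\mathbf x|^{2a}|\mathbf G|\le C\chi_\nu A^2\nu^{1-2a}\le C\beta^{\,0.46-3ap}.
$$
Since $3ap\le11/24<0.46$, the right-hand side tends to zero with $\nu$.

On the other hand, $k\ge1/C$ on $[\theta_0/2,\theta_0]$ by (c2) and Lemma 3.4. Hence $\|\mathbf u\|_{L^1(B_1\cap\mathbb R^3_+)}\ge A/C\to\infty$. ∎
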